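# Reduction of homomorphisms of Mordell–Weil groups at a positive density of places

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

Let $A$ and $B$ be abelian varieties over a number field $K$. By a place $v$ we always mean a finite place of good reduction. We write $k_v$ for its residue field, $Nv$ for its norm, $sp_v$ for reduction mod $v$, and $\Lambda(v)$ for the reduction of a group $\Lambda$ of rational points. Subvarieties, isogenies and simplicity are understood over $K$. Following Khare and Prasad [KP1], a homomorphism of abstract groups $\phi:A(K)\to B(K)$ is said to *specialise mod $v$* if

$$sp_v(P)=0\ \Longrightarrow\ sp_v(\phi(P))=0,$$

so that it induces a map on reductions. Let $S(\phi)$ be the set of these $v$. We call $\phi$ *algebraic* if some positive multiple of it is induced by an element of $\mathrm{Hom}_K(A,B)$.

Building on [CS], Khare and Prasad showed that a $\phi$ which specialises almost everywhere is algebraic, provided that $A=B$, that $\mathrm{End}_{\overline K}(A)=\mathbf Z$, and that $\dim A$ is odd, 2 or 6. They later treated all simple abelian varieties [KP2]. Larsen's solution of the support problem [L] and its refinements [Pe1], [DP], combined with [KP1, Lemma 6], remove the restrictions on $A$ and $B$ and allow $S(\phi)$ to have density one. Thus a non-algebraic $\phi$ is known to fail to specialise at a positive proportion of places. For subgroups of finite index in $SL_2(\mathbf Z)$, on the other hand, any infinite set of primes forces algebraicity [KP1, Theorem 2]. This paper is about the gap between these two statements.

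**Question 1** *How large can $S(\phi)$ be when $\phi$ is not algebraic?*

**Theorem 1** *Let $\phi:A(K)\to B(K)$ specialise at a set of places of positive upper density. Then $\phi$ is algebraic in each of the following cases:*

*(a) all endomorphisms of $A\times B$ over $\overline K$ are defined over $K$;*

*(b) $\mathrm{rank}\,C(K)>2\dim C$ for every simple abelian subvariety $C$ of $A$.*

**Corollary 1** *Let $A$ have any dimension, and let $\mathrm{End}_{\overline K}(A)=\mathbf Z$. An endomorphism of $A(K)$ which specialises at a set of places of positive upper density is multiplication by an integer on a subgroup of finite index.*

Under the generalised Riemann hypothesis (GRH), Theorem 1 becomes false if both (a) and (b) are dropped, and even if $>$ is replaced by $\ge$ in (b).

For large rank, a much thinner set of places is enough. Let $\delta(\phi)$ be the least rank of the image of $n\phi-\alpha$, for $n\ge1$ and $\alpha\in\mathrm{Hom}_K(A,B)$. It vanishes exactly when $\phi$ is algebraic.

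**Theorem 2** *Let $A$ and $B$ be simple, of dimensions $g$ and $g'$, let $r=\mathrm{rank}\,A(K)$, and suppose that $\phi$ is not algebraic. Define $s$ and $\theta$ by*

$$s=\min\Big(\delta(\phi),\frac{rg'}{g+g'}\Big),\qquad \frac g\theta=\frac{g(r-s)}{r-s+2g}+\frac{g's}{s+2g'}.$$

*Then $\#\{v\in S(\phi):Nv\le x\}=O(x^\theta/\log x)$. Moreover:*

1. *If $r\ge 6g^2$, then $\theta<1$.*
2. *If $g=g'$, then $\theta\le\frac12+\frac gs$.*

The constant $\frac12$ is optimal. There are examples with $A=B$ an elliptic curve without complex multiplication, $s$ arbitrarily large, and $\gg x^{1/2}/\log x$ places of norm at most $x$ in $S(\phi)$. In particular, the analogue of the theorem for $SL_2(\mathbf Z)$ is false. We do not know whether $O(x^{1/2+\epsilon})$ always holds in case (a). For small rank we prove only that the density is zero.

The closest predecessor of Theorem 1 is a theorem of Jones [J], that a map on $\mathbf Q$ which is a power map modulo a set of primes of positive upper density is a power map. As he does, we combine Kummer-theoretic obstructions at many primes $\ell$. For abelian varieties the difficulty is to find an obstruction of probability $\gg1/\ell$ in *every* connected component of a monodromy group which is not known explicitly. For this we use a theorem of Pink, whose work also underlies the isogeny criterion of Khare and Larsen [KL]. Theorem 2 comes from transcendence theory and uses no Galois representations.

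Theorems 1 and 2 are proved in Sections 2 and 3, and the examples are in Section 4. In Section 5 we show that Larsen's theorem does not extend to semi-abelian varieties.

## 2 Rigidity from a positive density of places

### 2.1 Galois representations and Kummer theory

Let $X$ be a product of pairwise non-isogenous simple abelian varieties. Put $n=2\dim X$ and $R=\mathrm{End}_K(X)$. Let $\rho_\ell$ be the representation of the absolute Galois group $G_K$ on $T_\ell X$. Let $\mathbf G_\ell$ be the identity component of the Zariski closure of its image over $\mathbf Q_\ell$, and $\mathcal G_\ell$ the closure of $\mathbf G_\ell$ in $GL(T_\ell X)$. We use the following results.

**(F)** For every finite extension $L/K$, the $G_L$-module $V_\ell X$ is semisimple with commutant $\mathrm{End}_L(X)\otimes\mathbf Q_\ell$. For large $\ell$, the $G_K$-module $X[\ell]$ is semisimple with commutant $R/\ell R$. (Faltings [F]; see [MW] for the second statement.)

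**(S)** There is a finite Galois extension $K'/K$ such that $\rho_\ell(G_{K'})$ is a Zariski dense subgroup of $\mathbf G_\ell$ for all $\ell$, and the fields $K'(X[\ell])$, for large $\ell$, are linearly disjoint over $K'$. (Serre [S1], [S2]. Disjointness for large $\ell$ survives finite extensions, so we may take $K'$ Galois.)

**(W)** The group $\mathcal G_\ell$ contains the homotheties [B]. For large $\ell$ it is smooth with connected reductive fibres, and the index of $\rho_\ell(G_{K'})$ in $\mathcal G_\ell(\mathbf Z_\ell)$ is bounded independently of $\ell$. (Serre and Wintenberger [Wi]; see [Z, Theorem 1.2].)

**(P)** Over $\overline{\mathbf Q}_\ell$, the group $\mathbf G_\ell$ is generated by the images of cocharacters whose weights on $V_\ell X$ lie in $\{0,1\}$. (Pink [Pi, Theorems 3.18 and 5.10].)

By (W) there is an integer $c\ge1$ such that, for large $\ell$, the image $H_\ell$ of $G_{K'}$ in $GL(X[\ell])$ contains $h^c$ for all $h\in\mathcal G_\ell(\mathbf F_\ell)$.

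Let $T$ be a maximal torus of $\mathbf G_\ell$ over $\overline{\mathbf Q}_\ell$, and let $\mathcal M$ be the finite set of its cocharacters with weights in $\{0,1\}$. Then

$$\mathcal M\ \text{ spans }\ X_*(T)\otimes\mathbf Q.\tag{1}$$

Indeed, the span is stable under the Weyl group, so it is the cocharacter space of a maximal torus of a connected normal subgroup. That subgroup contains all cocharacters with weights in $\{0,1\}$, and so is the whole group by (P).

Call $\ell$ *admissible* if it is sufficiently large, $\ell\equiv1\bmod 2c$, and $R\otimes\mathbf Z_\ell\cong\prod_iM_{d_i}(\mathbf Z_\ell)$. All large primes which split completely in a suitable number field are admissible. For such $\ell$, let $e_i$ be the idempotent of the $i$th factor and $U_i=\mathbf F_\ell^{d_i}$ its simple module. Write

$$X[\ell]=\bigoplus_iU_i\otimes W_i,\qquad M:=X(K)/\ell X(K)=\bigoplus_iU_i\otimes N_i .$$

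By (F), the $G_K$-modules $W_i$ are absolutely irreducible and pairwise non-isomorphic. Each index $i$ belongs to one simple factor $C$ of $X$. Both $C(K)\otimes\mathbf Q$ and $H_1(C(\mathbf C),\mathbf Q)$ are free over the division algebra $\mathrm{End}_K(C)\otimes\mathbf Q$, so

$$\frac{\dim N_i}{\dim W_i}=\frac{\mathrm{rank}\,C(K)}{2\dim C}.\tag{2}$$

For $\sigma\in G_K$, put $X[\ell]_\sigma=X[\ell]/(\sigma-1)X[\ell]$ and define the $R$-linear map

$$\kappa_\sigma:M\to X[\ell]_\sigma,\qquad P\mapsto\sigma P'-P'\quad(\ell P'=P).$$

Suppose that $\sigma$ is a Frobenius element at $v\nmid\ell$. As $\sigma-1$ is surjective on $X(\overline k_v)$, the snake lemma identifies $X[\ell]_\sigma$ with $X(k_v)/\ell X(k_v)$, and $\kappa_\sigma$ with the map induced by $sp_v$.

Let $L_\ell=K'(\ell^{-1}X(K))$ and $\mathcal V_\ell=\mathrm{Gal}(L_\ell/K'(X[\ell]))$. The next lemma is a form of Ribet's Kummer theory [R].

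**Lemma 1** *For admissible $\ell$, the map $\tau\mapsto\kappa_\tau$ is an isomorphism $\mathcal V_\ell\to\mathrm{Hom}_R(M,X[\ell])$. The fields $L_\ell$, for admissible $\ell$, are linearly disjoint over $K'$.*

**Proof:** The map is injective and $G_K$-equivariant, with target $\bigoplus N_i^*\otimes W_i$. Its image is therefore $\bigoplus N_i'\otimes W_i$ for subspaces $N_i'\subset N_i^*$. If one of these is proper, some non-zero $P\in M$ is killed by all $\kappa_\tau$. The Kummer class of $P$ over $K'$ then comes from $H^1(H_\ell,X[\ell])$. This group vanishes, because the homothety $-1$ is a $c$th power and so lies in $H_\ell$. As $\ell\nmid[K':K]$, the class also vanishes over $K$. Hence $P=0$, a contradiction.

Now take a finite set of admissible primes, and one prime $\ell$ in it. By (S), some $\sigma\in G_{K'}$ acts as $-1$ on $X[\ell]$ and trivially on the other $X[\ell']$. After raising $\sigma$ to an odd power, we may assume that it is trivial on the other $L_{\ell'}$. Commutators with $\sigma$ show that the image of $G_{K'}$ in the product of the Galois groups contains $\mathcal V_\ell$. So this image contains $\prod\mathcal V_\ell$, and by (S) it maps onto the quotient $\prod H_\ell$. ∎

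### 2.2 The eigenvalue 1 in a given component

We say that $X$ is *saturated* if $R=\mathrm{End}_{\overline K}(X)$.

**Lemma 2** *Let $X$ be saturated and let $p$ be a prime. Write $V_pX\otimes\overline{\mathbf Q}_p=\bigoplus\mathbf U_i\otimes\mathbf W_i$, where the $\mathbf U_i$ are the simple $R\otimes\overline{\mathbf Q}_p$-modules. Fix an index $j$ and a connected component $Y$ of the Zariski closure of $\rho_p(G_K)$. The elements of $Y$ which have an eigenvalue on $\mathbf W_j$ that is simple on $\bigoplus\mathbf W_i$ form a non-empty open set.*

**Proof:** Let $f_j$ and $f$ be the characteristic polynomials on $\mathbf W_j$ and $\bigoplus\mathbf W_i$. The complement of our set is given by the closed condition $f_j\mid(f')^n$, so the set is open.

By (F) over $K'$, the $\mathbf W_i$ are irreducible and pairwise non-isomorphic under $\mathbf G_p$. Choose a Borel subgroup of $\mathbf G_p$ and a maximal torus $T$ in it. Such pairs are conjugate, so some $y\in Y$ normalises both. Then $y$ permutes $\mathcal M$ and fixes the highest weight $\chi$ of $\mathbf W_j$. It therefore commutes with the cocharacter

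$$\nu=\sum_{\mu\in\mathcal M}\big(2\langle\chi,\mu\rangle-1\big)\mu .$$

For any weight $\chi'\ne\chi$ of $V_pX$, (1) gives

$$\langle\chi-\chi',\nu\rangle=\#\{\mu\in\mathcal M:\langle\chi,\mu\rangle\ne\langle\chi',\mu\rangle\}>0 .$$

Consequently, if $\chi$ is a weight of $\mathbf W_i$, it is a vertex of the weight polytope of $\mathbf W_i$. Being dominant, it is the highest weight, and so $i=j$.

Thus the top weight space of $\nu$ on $\bigoplus\mathbf W_i$ is a line in $\mathbf W_j$. The element $y\nu(z)\in Y$ acts on this line by $az^m$, where $m=\langle\chi,\nu\rangle$. Its other eigenvalues are of the form $a'z^{m'}$ with $m'<m$, where $a$ and $a'$ are non-zero constants. For all but finitely many $z$, the eigenvalue $az^m$ is therefore simple. ∎

For admissible $\ell$, put $m_i(\sigma)=\dim W_i/(\sigma-1)W_i$. We say that $\sigma$ has *type $j$* if $m_j(\sigma)\ge1$. When $X$ is saturated we require in addition that $\sum_im_i(\sigma)=1$.

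**Proposition 1** *Let $\mathcal C$ be a coset of $G_{K'}$ in $G_K$, with its invariant probability measure. There are $\epsilon>0$ and a set $\mathcal L$ of admissible primes, of positive density, with the following property. For every $\ell\in\mathcal L$ and every $j$, the elements of type $j$ have measure at least $\epsilon/\ell$ in $\mathcal C$.*

**Proof:** We use one Frobenius element to obtain an element of type $j$ for each $\ell$, and then move that element along a hypersurface.

*Choice of a Frobenius element.* Let $t$ be the largest number of distinct roots of the Frobenius polynomial of $X$ at a place having a Frobenius element in $\mathcal C$. Choose a place where this maximum is attained, and a prime $p$ not below it. By Chebotarev's theorem, the images of the Frobenius elements in $\mathcal C$ are Zariski dense in the component $Y=\rho_p(\mathcal C)\mathbf G_p$. Having at least $t$ distinct eigenvalues is a non-empty open condition on $Y$. Since $Y$ is irreducible, there is a Frobenius element $F\in\mathcal C$, at a place $w\nmid p$, which has exactly $t$ distinct eigenvalues and, if $X$ is saturated, lies in all the open sets of Lemma 2.

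Let $C$ be a simple factor of $X$, whose endomorphism algebra has dimension $d_C^2$ over its centre. The Frobenius polynomial of $C$ at $w$ is $\Phi_C^{d_C}$, with $\Phi_C\in\mathbf Z[x]$ monic. The product $\Phi=\prod_C\Phi_C$ is the characteristic polynomial of $F$ on $\bigoplus\mathbf W_i$. For admissible $\ell$ prime to $w$, its reduction is the characteristic polynomial of $F$ on $\bigoplus W_i$.

Let $\mathcal L$ consist of the large admissible primes which split completely in the splitting field of $\Phi(x^c)$. For $\ell\in\mathcal L$, the element $F$ has exactly $t$ distinct eigenvalues on $X[\ell]$, and they are $c$th powers in $\mathbf F_\ell^*$.

*One element of type $j$.* Fix $\ell\in\mathcal L$ and $j$, and let $a$ be an eigenvalue of $F$ on $W_j$. If $X$ is saturated, we can and do choose $a$ simple on $\bigoplus W_i$, as follows. Let $j$ belong to $C$. By the choice of $F$, the polynomial $\Phi_C$ has a monic irreducible factor $q\in\mathbf Z[x]$ with $q^2\nmid\Phi$. Let $C_0$ be the largest abelian subvariety of the reduction of $C$ at $w$ which is killed by $q(\mathrm{Frob}_w)$. It is non-zero, so the division algebra $\mathrm{End}_K(C)\otimes\mathbf Q$ embeds in $\mathrm{End}(C_0)\otimes\mathbf Q$. Hence $\mathrm{End}_K(C)\otimes\mathbf Q_\ell$ acts faithfully on $V_\ell C_0$, and $e_jV_\ell C_0\ne0$. So $q(F)$ is singular on $W_j$, and we take $a$ to be a root of $q$ mod $\ell$. For large $\ell$ it is a simple root of $\Phi$ mod $\ell$.

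Put $u=a^{-1}F\in GL(X[\ell])$. As $a$ is a $c$th power, the image of $\mathcal C$ in $GL(X[\ell])$ is $uH_\ell$.

*A hypersurface.* Let $G$ be the special fibre of $\mathcal G_\ell$, and let $d=\dim G$. Every element of $uG(\overline{\mathbf F}_\ell)$ has at most $t$ distinct eigenvalues. Indeed, this is a closed condition on the $\mathbf Z_\ell$-scheme $\rho_\ell(F)\mathcal G_\ell$, and it holds on a dense set of Frobenius elements.

Consider the function $f(h)=\det(1-uh^c\mid W_j)$ on $G$. Let $\mathcal O$ be the completed local ring of $G_{\overline{\mathbf F}_\ell}$ at $1$, which is a power series ring. By Hensel's lemma, the characteristic polynomial of $uh^c$ on $X[\ell]$ splits over $\mathcal O$ into $t$ pairwise coprime factors. It has at most $t$ distinct roots, so each factor has only one root. As $\ell>n$, these roots $b_1,\dots,b_t$ lie in $\mathcal O$. Number them so that $b_1$ has value $1$ at $h=1$. Then $f$ is a unit times a positive power of $1-b_1$.

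On homotheties $h=z$ we have $b_1=z^c$, so $1-b_1$ is a regular parameter of $\mathcal O$. It follows that exactly one geometric irreducible component $Z$ of $\{f=0\}$ passes through $1$. This component has dimension $d-1$, and by uniqueness it is defined over $\mathbf F_\ell$.

*Counting.* The degree of $G$ in the space of $n\times n$ matrices is bounded independently of $\ell$. To see this, diagonalise a maximal torus of $\mathbf G_\ell$. By (1) it is one of finitely many subtori of the diagonal torus. The roots are differences of weights, and the Weyl group permutes the weights, so only finitely many root data and formal characters occur. After identifying $\overline{\mathbf Q}_\ell$ with $\mathbf C$, the $\mathbf G_\ell$ thus lie in finitely many conjugacy classes in $GL_n(\mathbf C)$. Degree does not increase under specialisation, which proves the bound. By Bézout's theorem, $Z$ also has bounded degree.

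Remove from $Z$ the zeros of the Jacobian determinant of the map $h\mapsto h^c$ on matrices. If $X$ is saturated, remove also the $h$ for which $1$ is a multiple eigenvalue of $uh^c$ on $\bigoplus W_i$. Both loci are cut out on $Z$ by polynomials of bounded degree which do not vanish at $1$. By the Lang–Weil estimate, $\gg\ell^{d-1}$ points of $Z(\mathbf F_\ell)$ remain. For each of them, $uh^c$ lies in $uH_\ell$ and has type $j$.

The remaining points are isolated in their fibres under $h\mapsto h^c$, so at most $c^{n^2}$ of them have the same image. Since $|H_\ell|\le|G(\mathbf F_\ell)|\ll\ell^d$, the proposition follows. ∎

### 2.3 Proof of Theorem 1

Let $S$ be a set of places and $\ell$ an admissible prime. Given $\sigma\in G_K$, call a map $\kappa\in\mathrm{Hom}_R(M,X[\ell]_\sigma)$ *excluded* if there is no Frobenius element $\sigma'$, at a place of $S$ prime to $\ell$, which agrees with $\sigma$ on $X[\ell]$ and has $\kappa_{\sigma'}=\kappa$.

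**Lemma 3** *Suppose that for every large admissible $\ell$ there is an index $j$ such that, for each $\sigma$ of type $j$, at least half of the maps $\kappa$ are excluded. Then $S$ has density zero.*

**Proof:** For $\tau\in\mathcal V_\ell$ we have $\kappa_{\tau\sigma}=\kappa_\sigma+\kappa_\tau$ modulo $(\sigma-1)X[\ell]$. Since $R/\ell R$ is semisimple, Lemma 1 shows that $\kappa_{\tau\sigma}$ is uniformly distributed in $\mathrm{Hom}_R(M,X[\ell]_\sigma)$ as $\tau$ varies.

Fix a coset $\mathcal C$, and take $\mathcal L$ and $\epsilon$ from Proposition 1. For large $\ell\in\mathcal L$, the set $\mathcal B_\ell$ of $\sigma\in\mathcal C$ for which $\kappa_\sigma$ is excluded has measure at least $\epsilon/(2\ell)$. Membership in $\mathcal B_\ell$ depends only on the restriction of $\sigma$ to $L_\ell$, so these sets are independent by Lemma 1. As $\sum_{\ell\in\mathcal L}1/\ell$ diverges, finitely many of them cover $\mathcal C$ up to a set of arbitrarily small measure.

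No Frobenius element at a place of $S$ prime to $\ell$ lies in $\mathcal B_\ell$. Applying this to each of the finitely many cosets, Chebotarev's theorem shows that the upper density of $S$ is arbitrarily small. ∎

**Proof of Theorem 1:** Choose isogenies $\prod A_a\to A$ and $B\to\prod B_b$ with simple factors. The induced maps $A_a(K)\to B_b(K)$ specialise wherever $\phi$ does, and $\phi$ is algebraic if they all are. Hypotheses (a) and (b) pass to the factors. So we may assume that $A$ and $B$ are simple, and either equal or non-isogenous.

If they are equal, put $X=A$. Otherwise put $X=A\times B$ and regard $\phi$ as the endomorphism $(P,Q)\mapsto(0,\phi(P))$ of $X(K)$. In case (a), $X$ is saturated. We suppose that $\phi$ is not algebraic, and verify the hypothesis of Lemma 3 for $S=S(\phi)$.

The class of $\phi$ has infinite order in the finitely generated group $\mathrm{End}(X(K)/\mathrm{torsion})$ modulo the image of $R$. So for large admissible $\ell$, the action of $\phi$ on $M$ is not that of an element of $R$. Using bases of the $U_i$, write this action as a matrix whose entries are linear maps $N_i\to N_j$. The image of $R$ consists of the matrices whose entries are zero for $i\ne j$ and scalar for $i=j$. Hence $\phi$ has an entry $\psi:N_i\to N_j$ such that

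$$i\ne j\text{ and }\psi\ne0,\qquad\text{or}\qquad i=j\text{ and }\psi\text{ is not scalar}.$$

The index $i$ belongs to $A$. Let $\sigma$ have type $j$, and put $m=m_i(\sigma)$. Then

$$m<\dim N_i.\tag{3}$$

In case (b) this follows from (2). In case (a), either $i\ne j$, $m=0$ and $N_i\ne0$, or else $i=j$, $m=1$ and $\dim N_i\ge2$.

To give $\kappa\in\mathrm{Hom}_R(M,X[\ell]_\sigma)$ is to give a linear map $\kappa_k:N_k\to W_k/(\sigma-1)W_k$ for each $k$. Choose bases of the targets. Let $x_1,\dots,x_m\in N_i^*$ be the coordinates of $\kappa_i$, and let $y\in N_j^*$ be the first coordinate of $\kappa_j$. Thus $y=x_1$ if $i=j$. Consider

$$\omega(\kappa)=x_1\wedge\dots\wedge x_m\wedge(y\circ\psi).$$

This is a polynomial function of $\kappa$ of degree at most $n+1$, and it is not identically zero. If $i\ne j$, choose $y$ with $y\circ\psi\ne0$. If $i=j$, choose $x_1$ with $x_1$ and $x_1\circ\psi$ independent. In either case (3) allows us to complete the choice so that $\omega\ne0$. By the Schwartz–Zippel bound, $\omega$ vanishes for a proportion at most $(n+1)/\ell\le\frac12$ of the maps $\kappa$.

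It remains to show that $\kappa$ is excluded when $\omega(\kappa)\ne0$. In that case $\kappa_i$ is surjective, and there is $z\in\ker\kappa_i$ with $\kappa_j(\psi z)\ne0$. Tensoring $z$ with the basis vector of $U_i$ which indexes the column of $\psi$, we get $\gamma\in e_iM$ with

$$\kappa(\gamma)=0,\qquad\kappa(\phi\gamma)\ne0 .$$

Suppose that $\kappa$ comes from a place $v\in S(\phi)$ prime to $\ell$. The map

$$sp_v:e_i(X(K)\otimes\mathbf Z_\ell)\to e_i(X(k_v)\otimes\mathbf Z_\ell)$$

is surjective mod $\ell$, and hence surjective. Lift $\gamma$ to an element $\tilde\gamma$ of the left side. Its reduction is divisible by $\ell$, so by surjectivity we may change the lift to get $sp_v(\tilde\gamma)=0$. Since $\phi$ preserves $\ker sp_v$, and $\mathbf Z_\ell$ is flat over $\mathbf Z$, we obtain $sp_v(\phi\tilde\gamma)=0$. This contradicts $\kappa(\phi\gamma)\ne0$.

By Lemma 3, $S(\phi)$ has density zero. ∎

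**Proof of Corollary 1:** We may assume that $A(K)$ is infinite. By Theorem 1, $\phi\otimes\mathbf Q$ is a rational scalar $m$. It preserves a non-zero lattice, so $m\in\mathbf Z$. Then $\phi-m$ has finite image. ∎

The same argument gives an isogeny criterion. For sets of density one, criteria of this kind are in [L], [HP] and [Pe2].

**Corollary 2** *Assume (a). Let $B$ be simple, and let $Q\in B(K)$ have infinite order. Suppose that, for a set of $v$ of positive upper density, every prime dividing the order of $sp_v(Q)$ divides $|A(k_v)|$. Then $B$ is isogenous to an abelian subvariety of $A$.*

**Proof:** We may replace $A$ by the product of its distinct simple factors. If the conclusion fails, take $X=A\times B$. For large admissible $\ell$, the point $Q$ has a non-zero component in $e_jM$ for some $j$ belonging to $B$. A place whose Frobenius element has type $j$ satisfies $\ell\nmid|A(k_v)|$. So every $\kappa$ with $\kappa(Q)\ne0$ is excluded for the given set of places. These $\kappa$ form a proportion at least $1-1/\ell$, and Lemma 3 gives a contradiction. ∎

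**Remarks:**

1. For elliptic curves satisfying (a), Corollary 2 answers the isogeny part of [KP1, Question 2] from any set of places of positive upper density.

2. Part 2 of [KP1, Theorem 1] dispenses with the subgroup of finite index. This is not possible in Corollary 1. Suppose that $A(K)=\mathbf ZP\oplus\langle T\rangle$, with $P$ of infinite order and $T$ of order 2. The map $aP+bT\mapsto aT$ specialises whenever 4 divides the order of $sp_v(P)$. By [KP1, Lemma 3], applied to $2P$, this happens with positive density.

## 3 A power saving

The following proposition bounds the number of places at which a group of points has small reduction. For elliptic curves it is a lemma of Gupta and Murty [GM]. The gain in higher dimension comes from combining a zero estimate with an interpolation determinant, as in Laurent's proof of the six exponentials theorem; see [Wa] for abelian varieties. Making a determinant divisible by primes at which points collide is familiar from the work of Heath-Brown [HB] and Salberger.

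**Proposition 2** *Let $Y$ be an abelian variety of dimension $h$ over $K$, and let $\Lambda\subset Y(K)$ have rank $r\ge1$. Suppose that, for every abelian subvariety $Y'$, the image of $\Lambda$ in $Y/Y'$ has rank at least $\frac rh\dim(Y/Y')$. Then, for $y\ge1$,*

$$\sum_{|\Lambda(v)|\le y}\log Nv\ll y^{\frac1h+\frac2r}.$$

**Proof:** The hypothesis also holds for abelian subvarieties $Y'$ over $\overline K$. Indeed, the identity component $Y''$ of the closure of $\Lambda\cap Y'$ is defined over $K$ and lies in $Y'$, and $\Lambda$ has the same rank modulo $Y''$ as modulo $Y'$.

Fix a projective embedding of $Y$ over $K$, and discard the finitely many places at which it does not extend to the abelian scheme. Philippon's zero estimate [Ph, Théorème 2.1] gives a constant $c_1\ge1$ with the following property. Let $\Sigma\subset Y(\overline K)$ be a finite set containing $0$. If a form of degree $D\ge1$ vanishes on the $h$-fold sum $\Sigma+\dots+\Sigma$ but not on $Y$, then there is an abelian subvariety $Y'\ne Y$ over $\overline K$ with

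$$|(\Sigma+Y')/Y'|\le(c_1D)^{\dim Y/Y'}.\tag{4}$$

Put $D=\lceil(2\,h!\,y)^{1/h}\rceil$ and $N=\lceil(c_1D)^{h/r}\rceil$. Choose independent points $P_1,\dots,P_r\in\Lambda$, and let $\Sigma=\{\sum a_iP_i:0\le a_i\le N\}$. The left side of (4) is at least $(N+1)^{(r/h)\dim Y/Y'}$, so (4) is impossible.

Let $f_1,\dots,f_L$ be monomials of degree $D$ which form a basis of the forms of degree $D$ modulo the ideal of $Y$. Then $L\ge\binom{D+h}h\ge2y$ and $\log L\ll D$. By the zero estimate, there are points $x_1,\dots,x_L$ in the $h$-fold sum of $\Sigma$ such that, after choosing homogeneous coordinates in $K$,

$$\Delta=\det\big(f_a(x_b)\big)\ne0 .$$

The $x_b$ have logarithmic height $O(N^2)$.

For every absolute value of $K$ we have $|\Delta|\le\prod_b\|x_b\|^D$, where $\|\cdot\|$ is the maximum norm, with an additional factor $L!$ in the archimedean case. Suppose that $|\Lambda(v)|\le y$, and scale the coordinates of each $x_b$ to be primitive at $v$. Points with the same reduction give proportional columns mod $v$, so the matrix has rank at most $y\le L/2$ mod $v$. Its determinant therefore has valuation at least $L/2$ at $v$. The product formula now gives

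$$\frac L2\sum_{|\Lambda(v)|\le y}\log Nv\ll LDN^2+L\log L .$$

Finally, $DN^2\ll D^{1+2h/r}\ll y^{1/h+2/r}$. ∎

**Proof of Theorem 2:** Put $\lambda(r,h)=rh/(r+2h)$. The exponent in Proposition 2 is then $1/\lambda(r,h)$, and

$$g/\theta=\lambda(r-s,g)+\lambda(s,g').$$

It is enough to show that $\sum\log Nv\ll x^\theta$, the sum being over $v\in S(\phi)$ with $Nv\le x$. For these places, $|A(k_v)|\le4^gx^g$.

Suppose first that $\delta(\phi)\ge rg'/(g+g')$. Then $g/\theta=\lambda(r,g+g')$. Let $\Lambda$ be the graph of $\phi$ in $Y=A\times B$. We check the hypothesis of Proposition 2. A quotient of $Y$ by a non-zero proper abelian subvariety is simple, and the quotient map has the form $(P,Q)\mapsto\alpha P+\beta Q$. If $\beta=0$, the image of $\Lambda$ has rank $r$. Otherwise $\beta$ is an isogeny, and after composing with an isogeny to $B$ we may assume that it is a positive integer. The quotient then has dimension $g'$, and the image of $\Lambda$ has rank at least $\delta(\phi)$, as required.

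For $v\in S(\phi)$, the group $\Lambda(v)$ injects into $A(k_v)$. Proposition 2 with $y=4^gx^g$ gives the bound.

Suppose next that $\delta(\phi)<rg'/(g+g')$, so that $1\le s=\delta(\phi)<r$. Choose $\psi=n\phi-\alpha$ with image of rank $s$. It specialises wherever $\phi$ does. Let $\Lambda_1$ be its kernel and $\Lambda_2$ its image. For our places $v$, the map induced by $\psi$ on reductions kills $\Lambda_1(v)$ and has image $\Lambda_2(v)$. Hence $|\Lambda_1(v)|\,|\Lambda_2(v)|\le4^gx^g$, and so

$$|\Lambda_1(v)|\le4^gx^{\theta\lambda(r-s,g)}\qquad\text{or}\qquad|\Lambda_2(v)|\le x^{\theta\lambda(s,g')}.$$

Since $A$ and $B$ are simple, Proposition 2 applies to $\Lambda_1$ and to $\Lambda_2$. Each alternative contributes $O(x^\theta)$.

For part 1, note that $r\ge6g^2$ implies $s\ge1$, and that $\lambda(r-s,g)+\lambda(s,g')$ increases with $s$ on the interval $[0,rg'/(g+g')]$. Therefore

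$$\frac g\theta\ge g-\frac{2g^2}{r-1+2g}+\frac13>g .$$

For part 2, we have $s\le r-s$, and so $1/\theta\ge2s/(s+2g)$. ∎

**Remark:** The reduction at the start of the proof of Theorem 1 extends the power saving to arbitrary $A$ and $B$, provided that $\mathrm{rank}\,C(K)\ge6(\dim C)^2$ for every simple $C\subset A$. For an elliptic curve $A$ of rank at least 6, the exponent is at most $21/22$.

## 4 Examples with elliptic curves

We use the standard fact that an elliptic curve $E$ over $\mathbf Q$ has quadratic twists $E^d$ of positive rank for infinitely many squarefree $d$.

**Proposition 3** *For every $m\ge1$ there are a number field $K$, an elliptic curve $E$ over $K$ with $\mathrm{End}_{\overline K}(E)=\mathbf Z$, and an endomorphism $\phi$ of $E(K)$ with $s\ge m$, such that*

$$\#\{v\in S(\phi):Nv\le x\}\gg x^{1/2}/\log x .$$

**Proof:** Take $E$ over $\mathbf Q$ without complex multiplication. Choose $d_1,\dots,d_{2m}$, independent modulo squares, such that each $E^{d_i}(\mathbf Q)$ is infinite. Let $K=\mathbf Q(\sqrt{d_1},\dots,\sqrt{d_{2m}})$. Let $\tau$ be the automorphism which fixes the first $m$ square roots and negates the others, and let $\phi$ be its action on $E(K)$. Both eigenspaces of $\phi$ have rank at least $m$, so $s\ge m$.

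If $\tau v=v$, then $\phi$ preserves $\ker sp_v$. This applies to the place above each inert place of $K^\tau$ of norm at most $x^{1/2}$, and there are $\gg x^{1/2}/\log x$ of those. ∎

**Proposition 4** *Assume GRH, and let $K=\mathbf Q(\sqrt{-11})$. There are elliptic curves $E$ and $E'$ over $K$, with $\mathrm{rank}\,E(K)=2$, and a non-algebraic homomorphism $\phi:E(K)\to E'(K)$ such that $S(\phi)$ has positive upper density.*

**Proof:** Let $E$ be the curve $y^2+y=x^3-x^2-7x+10$, of conductor 121. It has complex multiplication by $\mathcal O_K$, and $E(\mathbf Q)$ is infinite cyclic, say with generator $P$. So $\mathcal O_KP$ has finite index $n$ in $E(K)$. For this field, Gupta and Murty [GM, Theorems 1 and 2] prove under GRH that the set $\mathcal P$ of primes $p$ which split in $K$, and for which $P$ generates $E(\mathbf F_p)$, has a density $\eta>0$.

Suppose that $k$ distinct quadratic characters are all equal to $-1$ on $\mathcal P$ outside a set of density zero. The square of their average has mean $1/k$ over the primes, so $k\le1/\eta$. We can therefore choose a squarefree $d\ne1,-11$ such that $E'=E^d$ has a rational point $Q$ of infinite order, and $d$ is a square modulo a subset of $\mathcal P$ of positive upper density.

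Define $\phi(Z)=\alpha Q$, where $nZ=\alpha P$ with $\alpha\in\mathcal O_K$. This map has infinite image and $\mathrm{Hom}_K(E,E')=0$, so it is not algebraic. Let $v$ lie above a large prime in the chosen subset. If $sp_v(Z)=0$, then $\alpha$ kills $E(k_v)$. As $E(k_v)$ and $E'(k_v)$ are isomorphic $\mathcal O_K$-modules, $\alpha$ also kills $sp_v(Q)$. Thus $v\in S(\phi)$. ∎

Passing to $E\times E'$ gives a similar example with $A=B$. We have no unconditional proof of Proposition 4.

## 5 Semi-abelian varieties

Larsen's theorem says that if the order of $sp_v(Q)$ divides that of $sp_v(P)$ for almost all $v$, then some homomorphism of abelian varieties sends $P$ to a non-zero multiple of $Q$. Perucca [Pe1] extended it to products of an abelian variety and a torus. For general semi-abelian varieties it is false.

**Theorem 3** *There are semi-abelian varieties $G$ and $H$ over $\mathbf Q$, of dimensions 9 and 10, and points $P\in G(\mathbf Q)$ and $Q\in H(\mathbf Q)$ which generate Zariski dense subgroups and have the same order mod $p$ for almost all $p$. In particular, no homomorphism $G\to H$ sends $P$ to a non-zero multiple of $Q$.*

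We use the points of Jacquinot and Ribet [JR], in the form given by Bertrand and Edixhoven [BE, Propositions 3.1 and 3.3]. Let $\mathcal A$ be an abelian scheme and $f:\mathcal A^\vee\to\mathcal A$ a homomorphism. For a point $x$ of $\mathcal A^\vee$, the extension of $\mathcal A$ by $\mathbf G_m$ with class $x$ has a point $r_f(x)$ above $(f-f^\vee)x$, compatible with base change. If $nx=0$, then $n\,r_f(x)$ is the Weil pairing $e_n(fx,x)\in\mathbf G_m$. Nguyen-Dang [N] has applied this identity to other questions about orders of reductions.

**Proof:** Let $E$ be an elliptic curve over $\mathbf Q$, without complex multiplication, with independent rational points $P_1,\dots,P_4$. Identify $E$ with its dual. For $i<j$, apply the construction to $\mathcal A=E^2$, with $f(x_1,x_2)=(0,x_1)$ and $x=(P_i,P_j)$. It gives a point above $(-P_j,P_i)$.

Pull back along the map $E^4\to E^2$, $y\mapsto(-y_j,y_i)$. We get an extension $H_{ij}$ of $E^4$ by $\mathbf G_m$, with a point above $(P_1,\dots,P_4)$. Its class in $E(\mathbf Q)^4$ has $P_j$ in position $i$, $-P_i$ in position $j$, and zero elsewhere. These six classes are linearly independent.

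Let $H$ be the fibre product of the $H_{ij}$ over $E^4$, and let $Q\in H(\mathbf Q)$ be the resulting point. The identity component of the closure of $\mathbf ZQ$ maps onto $E^4$. If it were not $H$, a non-trivial character of $\mathbf G_m^6$ would extend to $H$, giving a linear relation among the six classes. So $\mathbf ZQ$ is dense.

Let $T\subset\mathbf G_m^6$ be the copy of $\mathbf G_m$ embedded diagonally in the coordinates 12 and 34. Put $G=H/T$, and let $P$ be the image of $Q$.

Work modulo a good prime $p$, and suppose that $nP=0$. We must show that $nQ=0$. All the $nP_i$ vanish, and $nQ=(e_n(P_i,P_j))_{i<j}$ lies in $T$. Let $\ell\ne p$ be a prime, and let $\ell^k$ exactly divide $n$. Lift the $\ell$-primary parts of the $P_i$ from $E[\ell^k]\cong(\mathbf Z/\ell^k)^2$ to $\mathbf Z^2$, and let $q_{ij}$ be the determinants of pairs of lifts. The $\ell$-primary part of $e_n(P_i,P_j)$ is $\zeta^{q_{ij}}$, for a fixed primitive $\ell^k$th root of unity $\zeta$. Thus

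$$q_{13}\equiv q_{14}\equiv q_{23}\equiv q_{24}\equiv0,\qquad q_{12}\equiv q_{34}\pmod{\ell^k}.$$

The Plücker relation gives

$$q_{12}q_{34}=q_{13}q_{24}-q_{14}q_{23}\equiv0\pmod{\ell^{2k}}.$$

So $\ell^k$ divides one of $q_{12}$ and $q_{34}$, and hence both. Since $\overline{\mathbf F}_p^{\,*}$ has no $p$-torsion, $nQ=0$.

Finally, a homomorphism sending $P$ to a non-zero multiple of $Q$ would be surjective, which the dimensions forbid. ∎
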